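\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\vrs}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\ts}{\textstyle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\trace}{trace}
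\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Higher-power harmonic vector fields]{Higher-power harmonic vector fields on all $3$-dimensional Lie groups, and energy minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher-power energy, $r$-harmonic unit vector field, twisted skyrmion, Newton tensor, non-unimodular Lie group, Milnor map, homogeneous $3$-sphere, stability.}
\subjclass[2020]{53C30, 53C43, 58E20}

\begin{abstract}
The Ramachandran--Wood classification of left-invariant higher-power harmonic vector fields is extended from unimodular groups to every $3$-dimensional Lie group with a left-invariant metric. Invariant fields are then compared with arbitrary unit fields. In particular, for a left-invariant metric on the $3$-sphere, the second vertical energy is minimised by an invariant field if and only if the Ricci curvature is non-negative.
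\end{abstract}

\maketitle

\section{Introduction}

The energy of a map is the integral of the first elementary invariant of its Cauchy--Green tensor. The other invariants were proposed as Lagrangians by Eells and Sampson \cite{ES}, and the second one occurs in Skyrme's model \cite{Sk}. Ramachandran and Wood \cite{RW} built a variational theory for these \textsl{higher-power energies}, which applies to sections as well as maps. For a unit vector field $\s$ the $r$-th \textsl{vertical} energy $\E_r^v(\s)$ is half the squared $L^2$-norm of the $r$-th exterior power of $\nabla\s$, and its critical points among unit fields are the \textsl{$r$-harmonic unit vector fields}.

The main classification of \cite{RW} concerns a $3$-dimensional \emph{unimodular} Lie group $G$ with a left-invariant metric. It determines the set $\cH_r$ of invariant $r$-harmonic unit fields, and the subset $\cZ_r$ on which the $r$-th energy density vanishes. It shows that $\cH_2=\cH_1\cup\cZ_2$, and that the invariant critical points of $c_1\E_1^v+c_2\E_2^v$ with $c_1,c_2>0$ (\textsl{twisted skyrmions}) are just the elements of $\cH_1$. It also identifies the invariant fields that are $r$-harmonic maps into the unit tangent bundle $UG$, which are the same for $r=1$ and $r=2$. In this paper we remove the hypothesis of unimodularity, and then ask which of the critical points are absolute minima.

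In \S\ref{sec:inv} we reduce the Euler--Lagrange equations of an invariant field to algebra, in any dimension. In \S\ref{sec:three} we show that on every $3$-dimensional Lie group they amount to a linear eigenvalue problem, although they are cubic in appearance (Theorem \ref{thm:linear}). On a non-unimodular group the operator need not be self-adjoint, but it factorises, and this gives all the solutions for all coupling constants (Theorem \ref{thm:class}, Corollary \ref{cor:list}). The authors of \cite{RW} expected the relation $\cH_2=\cH_1\cup\cZ_2$ to be special to their setting. We find exactly when it holds in dimension three (Corollary \ref{cor:relation}); on an open set of metric Lie algebras both inclusions fail. In \S\ref{sec:maps} we classify the invariant $r$-harmonic maps $G\to UG$ (Theorem \ref{thm:maps}). These include a two-parameter family of $2$-harmonic maps that belong to neither $\cH_1$ nor $\cH_2$.

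Some parts of this picture are older. The case $r=1$ was treated by Gonz\'alez-D\'avila and Vanhecke \cite{GDV1}. Invariant minimal unit fields were studied by Tsukada and Vanhecke \cite{TV}; these are the invariant $3$-harmonic maps and, up to homothety, the invariant twisted skyrmions (Remark \ref{rem:minimal}). We include those cases because the same computation covers them. The new content of the classification is the remaining power $r=2$, for both sections and maps.

In \S\ref{sec:min} the competitors are no longer invariant. For $r=1$, Brito \cite{Br} showed that Hopf fields are minimisers on the round $3$-sphere (see also \cite{HKW}); other homogeneous $3$-manifolds are considered in \cite{GDV2,GH}. For $r=2$ we obtain a dichotomy covering every left-invariant metric on $S^3$ (Theorem \ref{thm:sphere}). If $\Ric\geq0$, an invariant field of least Ricci curvature minimises $\E_2^v$ among all unit fields. Otherwise every invariant $2$-harmonic unit field is unstable. We go on to determine the invariant fields that minimise $\E_2^v$ on all compact quotients, for five of the six unimodular Lie algebras (Theorem \ref{thm:quot}). We do not settle this question for $\mathfrak{sl}(2)$, where the instability can fail (Remark \ref{rem:sl2}). Finally, when $\Ric>0$ the same field minimises $\E_1^v+c\,\E_2^v$ for all $c$ above an explicit bound (Theorem \ref{thm:skyrme}), whereas the corresponding statement for $c=0$ is false (Example \ref{eg:right}).

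Manifolds and vector fields are smooth, Lie groups are connected, and `invariant' means left-invariant. On non-compact manifolds variations have compact support.

\section{Higher-power tension of invariant vector fields}\label{sec:inv}

For an endomorphism $\alpha$ of an $m$-dimensional space, let $\vrs_r(\alpha)$ be the $r$-th elementary symmetric function of its eigenvalues. The \textsl{Newton endomorphisms} are defined by $\chi_0(\alpha)=1$ and $\chi_r(\alpha)=\vrs_r(\alpha)-\alpha\chi_{r-1}(\alpha)$. Thus $\chi_m(\alpha)=0$, and $\chi_{m-1}(\alpha)$ is the adjugate $\adj\alpha$. Along a curve of endomorphisms:
\begin{equation}\label{eq:deriv}
\tfrac{d}{dt}\,\vrs_r(\alpha)=\trace\bigl(\dot\alpha\,\chi_{r-1}(\alpha)\bigr).
\end{equation}

Let $\s$ be a vector field on a Riemannian $m$-manifold $N$, and $\{e_i\}$ a local orthonormal frame. From now on $\alpha$ is given by $\la\alpha X,Y\ra=\la\nabla_X\s,\nabla_Y\s\ra$, and:
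\[
\vrs_r^v(\s)=\vrs_r(\alpha),\qquad
\E_r^v(\s)=\frac12\int_N\vrs_r^v(\s),\qquad
\T_r(\s)=\sum_i\nabla_{e_i}\bigl(\nabla\s\circ\chi_{r-1}(\alpha)\bigr)(e_i).
\]
We use the following results from \cite[\S\S2--4]{RW}.

\begin{itemize}[leftmargin=2.6em,itemsep=0.5ex]
\item[(F1)] A unit field $\s$ is critical for $\sum c_r\E_r^v$ among unit fields if and only if $\sum c_r\T_r(\s)$ is a pointwise multiple of $\s$.
\item[(F2)] A field of constant length is critical for $\E_r^v$ among all vector fields if and only if $\vrs_r^v(\s)=0$.
\item[(F3)] A map $\varphi$ with Cauchy--Green tensor $\gamma=d\varphi^*d\varphi$ is \textsl{$r$-harmonic}, ie.\ critical for $\frac12\int\vrs_r(\gamma)$, if and only if $\tau_r(\varphi)=\trace\nabla(d\varphi\circ\chi_{r-1}(\gamma))$ vanishes. For a unit field, viewed as a map into $UN$ with the Sasaki metric, $\gamma=1+\alpha$. The vertical part of $\tau_r(\s)$ vanishes if and only if $\s$ is critical among unit fields for $\sum_{i=1}^r\binom{m-i}{r-i}\E_i^v$.
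\end{itemize}

Now let $N=G$ be a Lie group with an invariant metric, and let $\cS$ be the unit sphere of its Lie algebra $\fg$. Then $\cZ_r\subseteq\cH_r\subseteq\cS$, and by (F2) the non-zero invariant $r$-harmonic sections of $TG$ are the non-zero multiples of elements of $\cZ_r$. Take the $e_i$ to be invariant and put $H=\sum_i\nabla_{e_i}e_i$. By Koszul's formula $\la H,X\ra=\trace\ad_X$, so $H=0$ precisely when $G$ is unimodular.

\begin{prop}\label{prop:inv}
Let $\s\in\fg$ and $\nu=\chi_{r-1}(\alpha)$. Regarding $\vrs_r^v$ as a polynomial on $\fg$:
\begin{equation}\label{eq:Tinv}
\T_r(\s)=\ts\sum_i\nabla_{e_i}\nabla_{\nu e_i}\s-\nabla_{\nu H}\s
=-\tfrac12\grad\vrs_r^v(\s)-\nabla_{\nu H}\s.
\end{equation}
If $G$ is unimodular then $\cH_r$ is the critical set of $\vrs_r^v|_{\cS}$.
\end{prop}

\begin{proof}
The first equality is the definition of $\T_r$. Each $\nabla_{e_i}$ is skew-adjoint on $\fg$, so by \eqref{eq:deriv}, for all $V\in\fg$:
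\[
d\vrs_r^v(V)=2\ts\sum_i\la\nabla_{e_i}V,\nabla_{\nu e_i}\s\ra
=-2\sum_i\la V,\nabla_{e_i}\nabla_{\nu e_i}\s\ra.
\]
This gives the second equality, and the last assertion follows from (F1).
\end{proof}

The last assertion is an instance of symmetric criticality for unimodular groups; cf.\ \cite{AF}, and \cite{GDV1} for $r=1$.

\begin{eg}
Let $G$ be the product of two unit $3$-spheres, and let $\s=(\s',\s'')\in\cS$ with $\abs{\s'}^2=t$. The eigenvalues of $\alpha$ are $t,t,1-t,1-t,0,0$, so $\vrs_1^v=2$ and $\vrs_2^v=1+2t(1-t)$. Hence $\cH_1=\cS$, while $\cH_2$ is given by $t\in\{0,\frac12,1\}$. So in higher dimensions even a bi-invariant metric need not satisfy $\cH_1\subseteq\cH_2$.
\end{eg}

For $r$-harmonic maps we use the stress-energy method of Baird and Eells \cite{BE}, whose higher-power form appears in \cite{Sl}.

\begin{prop}\label{prop:stress}
A field $\s\in\cS$ is an $r$-harmonic map $G\to UG$ if and only if the vertical part of $\tau_r(\s)$ vanishes and $\diverge\chi_r(1+\alpha)=0$. Moreover, for any invariant self-adjoint tensor $T$ and $X\in\fg$:
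\begin{equation}\label{eq:div}
\la\diverge T,X\ra=\trace(T\ad_X)-\la TH,X\ra.
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma=1+\alpha$ and $\nu=\chi_{r-1}(\gamma)$. By the symmetry of $\nabla d\s$ and \eqref{eq:deriv}:
\begin{align*}
\la\diverge(\gamma\nu),X\ra
&=\la\tau_r(\s),d\s(X)\ra+\ts\sum_i\la d\s(\nu e_i),\nabla d\s(X,e_i)\ra\\
&=\la\tau_r(\s),d\s(X)\ra+\tfrac12X\vrs_r(\gamma).
\end{align*}
Since $\vrs_r(\gamma)$ is constant and $\gamma\nu=\vrs_r(\gamma)-\chi_r(\gamma)$, we get $\la\tau_r(\s),d\s(X)\ra=-\la\diverge\chi_r(\gamma),X\ra$. The image of $d\s$ is complementary to the vertical distribution, which proves the first claim. For the second:
\[
\la\diverge T,X\ra=-\ts\sum_i\la Te_i,\nabla_{e_i}X\ra-\la TH,X\ra.
\]
Substitute $\nabla_{e_i}X=\nabla_Xe_i-\ad_Xe_i$, and note that $\trace(T\nabla_X)=0$.
\end{proof}

\section{Higher-power harmonic unit fields in dimension three}\label{sec:three}

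For any unit field $\s$ on an oriented Riemannian $3$-manifold, define a vector field $B$ by:
\begin{equation}\label{eq:B}
\la B,X\times Y\ra=\la\s,\nabla_X\s\times\nabla_Y\s\ra.
\end{equation}
In a positive orthonormal frame $(f_1,f_2,\s)$ write $\nabla_X\s=\la p,X\ra f_1+\la q,X\ra f_2$. Then $\alpha=p\otimes p+q\otimes q$ and $B=p\times q$, so:
\begin{equation}\label{eq:Bprops}
\vrs_2^v(\s)=\abs B^2,\qquad \chi_2(\alpha)=B\otimes B,\qquad \nabla_B\s=0,\qquad \vrs_3^v(\s)=0.
\end{equation}

Let $G$ be any $3$-dimensional Lie group, with an invariant metric and an orientation. By \eqref{eq:Bprops}, $\cH_3=\cZ_3=\cS$. There is a unique linear map $M\colon\fg\to\fg$ such that:
\[
\nabla_XY=MX\times Y,\qquad X,Y\in\fg.
\]
It extends the \textsl{Milnor map} of \cite{RW}, but is not self-adjoint in general. For $\s\in\cS$ let $P$ be the orthogonal projection onto $\s^\perp$. Since $\la B,X\times Y\ra=\la\s,MX\times MY\ra$, we have:
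\begin{equation}\label{eq:alphaB}
\alpha=M^*PM,\qquad B=(\adj M)\s.
\end{equation}

\begin{thm}\label{thm:linear}
Put $Q=MM^*$ and $\eta=MH$, and define linear maps of $\fg$ by:
\[
K_1X=QX-\eta\times X,\qquad K_2X=-(\adj Q)X-Q(\eta\times X).
\]
Then $\s\in\cS$ is critical for $c_1\E_1^v+c_2\E_2^v$ among unit fields if and only if it is an eigenvector of $c_1K_1+c_2K_2$.
\end{thm}

\begin{proof}
Write $\equiv$ for equality modulo $\s$. By (F1) it suffices to show that $\T_r(\s)\equiv K_r\s$. From \eqref{eq:Tinv}:
\[
\T_r(\s)=\ts\sum_iMe_i\times(M\nu e_i\times\s)-M\nu H\times\s\equiv M\nu M^*\s-M\nu H\times\s.
\]
For $r=1$ we have $\nu=1$, and this is $K_1\s$. For $r=2$ we have $\nu=t-M^*PM$, where $t=\trace\alpha=\trace Q-\la Q\s,\s\ra$. Therefore:
\[
M\nu M^*\s=tQ\s-QPQ\s=(\trace Q)Q\s-Q^2\s\equiv-(\adj Q)\s.
\]
On the plane $\s^\perp$, the map $Q_0=PQ$ is self-adjoint with trace $t$, and $jX=X\times\s$ is a quarter turn. Hence $jQ_0+Q_0j=tj$, and:
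\[
M\nu H\times\s=(t\eta-QP\eta)\times\s=(tj-jQ_0)P\eta=Q_0jP\eta\equiv Q(\eta\times\s).\qedhere
\]
\end{proof}

If $G$ is unimodular then by \cite{Mil} there is a positive orthonormal basis $(\s_1,\s_2,\s_3)$ of $\fg$ such that, for cyclic $(i,j,k)$:
\begin{equation}\label{eq:milnor}
\begin{gathered}
{}[\s_i,\s_j]=\lam_k\s_k,\qquad M\s_k=\mu_k\s_k,\qquad \Ric(\s_k)=\rho_k\s_k,\\
\lam_k=\mu_i+\mu_j,\qquad\rho_k=2\mu_i\mu_j.
\end{gathered}
\end{equation}
Then $K_1=M^2$, $K_2=-\frac14\Ric^2$ and $B=\frac12\Ric(\s)$, and we recover the criteria of \cite[\S5]{RW}.

Suppose from here until the end of \S\ref{sec:maps} that $G$ is not unimodular. Then $\fu=H^\perp$ is an abelian ideal \cite{Mil}. Put $h=\abs H>0$ and $e_3=H/h$, and on $\fu$ write:
\[
A=\ad_{e_3}=S+\w J,
\]
where $S$ is self-adjoint, $JX=e_3\times X$ and $\w\in\R$. Choose a positive orthonormal basis $(e_1,e_2,e_3)$ with $Se_1=ae_1$ and $Se_2=be_2$. Then $a+b=h$ and $\det A=ab+\w^2$, and after a quarter turn we may assume $a\neq0$. For $X,Y\in\fu$, Koszul's formula gives:
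\begin{equation}\label{eq:lc}
\nabla_XY=\la SX,Y\ra e_3,\quad\nabla_Xe_3=-SX,\quad\nabla_{e_3}X=\w JX,\quad\nabla_{e_3}e_3=0.
\end{equation}
Thus $Me_1=-ae_2$, $Me_2=be_1$ and $Me_3=\w e_3$. We write $\s\in\cS$ as:
\[
\s=v+ze_3,\qquad v=xe_1+ye_2.
\]
By \eqref{eq:alphaB}:
\begin{equation}\label{eq:dens}
\vrs_1^v(\s)=a^2(1-y^2)+b^2(1-x^2)+\w^2(1-z^2),\qquad B=(-b\w y,\;a\w x,\;abz).
\end{equation}

\begin{thm}\label{thm:class}
On a non-unimodular $G$, the field $\s\in\cS$ is critical for $c_1\E_1^v+c_2\E_2^v$ among unit fields if and only if one of the following holds:
\begin{itemize}[leftmargin=1.8em,itemsep=0.5ex]
\item[\rm a)] $(c_1+c_2S^2)v=0$;
\item[\rm b)] $\det A=0$ and $(c_1+c_2S^2)v\in[\fg,\fg]$;
\item[\rm c)] $z=0$ and $(a-b)(c_1+c_2\w^2)\,xy=\w\,(c_1+c_2\abs{S\s}^2)$.
\end{itemize}
\end{thm}

\begin{proof}
Here $Q=\diag(b^2,a^2,\w^2)$ and $\eta=h\w e_3$. So $K=c_1K_1+c_2K_2$ preserves $\fu$, and $Ke_3=\kappa e_3$ with $\kappa=c_1\w^2-c_2a^2b^2$. On $\fu$:
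\[
K-\kappa=
\begin{pmatrix}
(b^2-\w^2)(c_1+c_2a^2)&h\w(c_1+c_2b^2)\\
-h\w(c_1+c_2a^2)&(a^2-\w^2)(c_1+c_2b^2)
\end{pmatrix}
=(\adj A)^2(c_1+c_2S^2).
\]
Since $\adj A$ has trace $h\neq0$, it has the same kernel as its square. This kernel is $0$ if $\det A\neq0$, and is $A\fu=[\fg,\fg]$ otherwise. Hence $K\s=\kappa\s$ if and only if (a) or (b) holds. An eigenvector with any other eigenvalue lies in $\fu$. For $\s\in\fu$ the matrix gives:
\[
\la K\s,J\s\ra=h\bigl((a-b)(c_1+c_2\w^2)xy-\w(c_1+c_2a^2x^2+c_2b^2y^2)\bigr),
\]
so $\s$ is an eigenvector if and only if (c) holds.
\end{proof}

Let $\cC=\cS\cap\fu$ be the equator. For $X\neq0$ put $\cP(X)=\{\pm X/\abs X\}$, and for non-zero $X\in\fu$ let $\cC(X)$ be the great circle in the plane of $X$ and $e_3$.

\begin{cor}\label{cor:list}
On a non-unimodular $G$, the set $\cH_1$ consists of $\pm e_3$, the unit eigenvectors of $A$, and, if $\det A=0$, the circle $\cC(ae_1+\w e_2)$. The set $\cZ_1$ is empty unless $\w=b=0$, when it is $\cP(e_2)$. For $r=2$:
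\begin{itemize}[leftmargin=2.2em,itemsep=0.7ex]
\item[\rm i)] If $\w=b=0$ then $\cH_2=\cZ_2=\cS$.
\item[\rm ii)] If $\w=0$ and $b\neq0$ then $\cZ_2=\cC$ and $\cH_2=\cC\cup\cP(e_3)$.
\item[\rm iii)] If $\w\neq0$ and $b=0$ then $\cZ_2=\cC(e_2)$ and $\cH_2=\cC(e_2)\cup\cP(\w e_1+ae_2)$.
\item[\rm iv)] If $\w\neq0$ and $\det A=0$ then $\cZ_2=\emptyset$ and $\cH_2=\cC(\w^3e_1+a^3e_2)\cup\cP(\w e_1+ae_2)$.
\item[\rm v)] If $\w\,b\det A\neq0$ then $\cZ_2=\emptyset$, and $\cH_2$ consists of $\pm e_3$ and the points of $\cC$ with:
\begin{equation}\label{eq:quad}
a^2x^2-\w(a-b)xy+b^2y^2=0.
\end{equation}
There are four, two or no such points according as $\abs{\w(a-b)}-2\abs{ab}$ is positive, zero or negative.
\end{itemize}
\end{cor}

\begin{proof}
The sets $\cZ_r$ are read off from \eqref{eq:dens}. If $\det A=0$ then $[\fg,\fg]$ is spanned by $Ae_1=ae_1+\w e_2$. For $(c_1,c_2)=(1,0)$, condition (c) of Theorem \ref{thm:class} says that $\la A\s,J\s\ra=0$, which gives $\cH_1$.

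For $(c_1,c_2)=(0,1)$, condition (c) holds on all of $\cC$ if $\w=0$, and is \eqref{eq:quad} otherwise. The roots $x/y$ of \eqref{eq:quad} are $0$ and $\w/a$ in case (iii), and $\w^3/a^3$ and $\w/a$ in case (iv). Conditions (a) and (b) together give $\cS$, $\cP(e_3)$, $\cC(e_2)$, $\cC(\w^3e_1+a^3e_2)$ and $\cP(e_3)$ in the five cases respectively.
\end{proof}

For $\s\in\cC$ it is convenient to put $\ell=\la S\s,\s\ra$ and $n=(a-b)xy$, so that:
\begin{equation}\label{eq:ln}
S\s=\ell\s-nJ\s,\qquad A\s=\ell\s+(\w-n)J\s,\qquad\abs{S\s}^2=\ell^2+n^2.
\end{equation}
The centre of $\fg$ is $\ker A$. Thus $\s$ is central precisely when $\ell=0$ and $n=\w$.

\begin{cor}\label{cor:relation}
A non-unimodular $G$ satisfies $\cH_2=\cH_1\cup\cZ_2$ if and only if $\w=0$ or:
\[
\abs{a-b}<2\min\{\abs\w,\abs{ab/\w}\}.
\]
If $\w\,b\det A\neq0$ and $\abs{a-b}>2\max\{\abs\w,\abs{ab/\w}\}$ then neither side of the relation contains the other.
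\end{cor}

\begin{proof}
For $\w=0$ the relation follows from Corollary \ref{cor:list}. Let $\w\neq0$. A point of $\cC$ lies in $\cH_1$ when $n=\w$, and in $\cH_2$ when $n\w=\ell^2+n^2$. So it lies in both only if it is central.

In case (iii) the centre is trivial, so $\cP(\w e_1+ae_2)$ lies in $\cH_2$ but not in $\cH_1\cup\cZ_2$. In case (iv), $\cP(Ae_1)$ lies in $\cH_1$ but not in $\cH_2$. The displayed inequality also fails in both cases, because $ab=0$ in the first and $(a-b)^2=h^2+4\w^2$ in the second.

In case (v), $\cZ_2=\emptyset$, and $\cH_1,\cH_2$ consist of $\pm e_3$ together with disjoint subsets of $\cC$. These subsets are empty precisely when $\abs{a-b}<2\abs\w$ and $\abs{a-b}<2\abs{ab/\w}$ respectively. Both assertions follow.
\end{proof}

\begin{rem}\label{rem:minimal}
The volume density of $\s\colon G\to UG$ is $(1+\vrs_1^v+\vrs_2^v)^{1/2}$, which is constant when $\s$ is invariant. So the case $c_1=c_2>0$ of Theorem \ref{thm:class} describes the invariant minimal unit fields, the subject of \cite{TV}. A homothety reduces any pair $c_1,c_2>0$ to this case, but not the pair $(0,1)$. In contrast to the unimodular situation, the twisted skyrmions generally vary with $c_2/c_1$.
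\end{rem}

\section{Higher-power harmonic maps into the unit tangent bundle}\label{sec:maps}

\begin{thm}\label{thm:maps}
Let $G$ be a non-unimodular $3$-dimensional Lie group with an invariant metric. Then $\s\in\cS$ is an $r$-harmonic map $G\to UG$ in exactly the following cases.
\begin{itemize}[leftmargin=1.8em,itemsep=0.7ex]
\item[\rm a)] $r=1$: $\s$ is central.
\item[\rm b)] $r=2$: $\s$ is central, or $\s\in\cC$ with $\w\ell\neq0$ and:
\begin{align}
\w\ell^2&=(n-\w)(2-n\w),\label{eq:V}\\
h\bigl(\w^2(1+\ell^2)-n^2\bigr)&=\ell(\ell^2+n^2)(1+\w^2).\label{eq:H}
\end{align}
\item[\rm c)] $r=3$: $\s$ satisfies one of the conditions of Theorem \ref{thm:class} with $c_1=c_2=1$.
\end{itemize}
\end{thm}

\begin{proof}
By (F3), the vertical equation is that of Theorem \ref{thm:class} with $(c_1,c_2)=(1,0)$, $(2,1)$, $(1,1)$ for $r=1,2,3$ respectively. Since $\chi_3=0$, part (c) follows from Proposition \ref{prop:stress}.

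Let $r\in\{1,2\}$ and $\delta=r-1$. We have $\chi_2(1+\alpha)=\chi_2(\alpha)+\chi_1(\alpha)+1$. So by \eqref{eq:Bprops}, $-\chi_r(1+\alpha)$ differs by a constant multiple of the identity from $T=\alpha-\delta B\otimes B$. By \eqref{eq:div}, $\diverge T=0$ if and only if:
\begin{equation}\label{eq:divT}
aT_{11}+bT_{22}=hT_{33},\qquad(A^*+h)(T_{13}e_1+T_{23}e_2)=0.
\end{equation}
From \eqref{eq:alphaB} and \eqref{eq:dens}:
\begin{gather*}
T_{11}=a^2(1-y^2)-\delta b^2\w^2y^2,\qquad T_{22}=b^2(1-x^2)-\delta a^2\w^2x^2,\\
T_{33}=\w^2(1-z^2)-\delta a^2b^2z^2,\\
T_{13}=a\w(1+\delta b^2)yz,\qquad T_{23}=-b\w(1+\delta a^2)xz.
\end{gather*}

We first exclude $z\neq0$. If $v=0$, the first equation of \eqref{eq:divT} becomes $h(a^2-ab+b^2+\delta a^2b^2)=0$, which is impossible. If $v\neq0$, the vertical equation forces condition (b) of Theorem \ref{thm:class}, so $ab=-\w^2$. Then $A^*+h$ has eigenvalues $h$ and $2h$, and \eqref{eq:divT} gives $a\w y=b\w x=0$. As $v\neq0$, this requires $\w=b=0$. Condition (b) now gives $y=0$, and \eqref{eq:divT} reads $a^3=0$, a contradiction.

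Thus $z=0$, and \eqref{eq:divT} reduces to:
\[
\la S^3\s,\s\ra-\delta ab\,\w^2\ell=h\w^2.
\]
Put $s=\ell^2+n^2$. Since $S^2=hS-ab$, we have $ab=h\ell-s$ and $\la S^3\s,\s\ra=hs-ab\ell$. The equation becomes:
\begin{equation}\label{eq:Hdelta}
h\bigl(\w^2(1+\delta\ell^2)-n^2\bigr)=\ell s(1+\delta\w^2).
\end{equation}
For $r=1$ the vertical equation is $n=\w$, and then \eqref{eq:Hdelta} says that $\ell=0$. This proves (a).

For $r=2$ the vertical equation is $n(2+\w^2)=\w(2+s)$, which rearranges to \eqref{eq:V}, while \eqref{eq:Hdelta} is \eqref{eq:H}. Central fields satisfy both. If $\w=0$ the two equations give $n=\ell=0$. If $\ell=0$ then \eqref{eq:H} gives $n=\pm\w$, and \eqref{eq:V} then gives $n=\w$. So every solution with $\w\ell=0$ is central.
\end{proof}

\begin{eg}
The non-central solutions in (b) can be listed. By \eqref{eq:V}, $n$ lies strictly between $\w$ and $2/\w$. Conversely, take any $\w\neq0$ and any such $n$. Then \eqref{eq:V} determines $\ell^2>0$, and:
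\[
\w^2(1+\ell^2)-n^2=(\w-n)\bigl(n(1+\w^2)-\w\bigr).
\]
This is non-zero, because $\abs\w/(1+\w^2)<\min\{\abs\w,2/\abs\w\}$. So \eqref{eq:H} determines $h$, and exactly one sign of $\ell$ makes $h>0$. In the basis $(\s,J\s)$ the metric Lie algebra is then given by:
\[
A=\begin{pmatrix}\ell&-n-\w\\ \w-n&h-\ell\end{pmatrix}.
\]
For instance, one may take $(\w,n,\ell,h)=(1,\frac32,-\frac12,\frac52)$. None of these fields lies in $\cH_1$, since $n\neq\w$. Being critical for $2\E_1^v+\E_2^v$, they do not lie in $\cH_2$ either.
\end{eg}

\section{Higher-power energy minimisers, and Ricci curvature}\label{sec:min}

We now compare invariant fields with all unit fields on a compact quotient $\Gamma\backslash G$, where $\Gamma$ is a discrete subgroup. Such quotients exist only for unimodular $G$, so we use the frame \eqref{eq:milnor}. We write $\del_k$ for differentiation along $\s_k$; each $\s_k$ is divergence-free. A critical point is \textsl{unstable} if some variation through unit fields has negative second variation.

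The lower bound rests on the classical integral formula that Brito \cite{Br} applied to $\E_1^v$.

\begin{prop}\label{prop:id}
Let $\s$ be a unit field on a closed oriented Riemannian $3$-manifold $N$. For every $\beta\in\R$:
\begin{equation}\label{eq:id}
2\E_2^v(\s)=\beta^2\Vol(N)+\int_N\Bigl(\abs{B-\beta\s}^2+\beta\bigl(\Ric(\s,\s)-2\beta\bigr)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:B}, $\la B,\s\ra$ is the determinant of $\nabla\s\colon\s^\perp\to\s^\perp$. By the Ricci identity:
\[
2\la B,\s\ra=(\diverge\s)^2-\trace(\nabla\s\circ\nabla\s)
=\Ric(\s,\s)+\diverge\bigl((\diverge\s)\s-\nabla_\s\s\bigr).
\]
Now integrate $\abs B^2=\abs{B-\beta\s}^2+2\beta\la B,\s\ra-\beta^2$.
\end{proof}

We shall take $\beta=\mu_1\mu_2=\rho_3/2$, so that the integrand of \eqref{eq:id} vanishes for $\s=\s_3$. Put $p_i=\mu_3-\mu_i$. For a unit field $\s=\sum u_k\s_k$:
\begin{equation}\label{eq:pot}
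\beta\bigl(\Ric(\s,\s)-2\beta\bigr)=2\mu_1\mu_2\,(\mu_2p_1u_1^2+\mu_1p_2u_2^2).
\end{equation}

\begin{lem}\label{lem:hess}
On $\Gamma\backslash G$, the second variation of $\E_2^v$ at $\s_3$ in the direction $V=u_1\s_1+u_2\s_2$ is:
\begin{multline*}
I(V)=\int\Bigl(\mu_2^2(\del_3u_2+p_1u_1)^2+\mu_1^2(\del_3u_1-p_2u_2)^2+(\mu_1\del_2u_1-\mu_2\del_1u_2)^2\\
+2\mu_1\mu_2(\mu_2p_1u_1^2+\mu_1p_2u_2^2)\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
Let $\s=(\s_3+tV)/\abs{\s_3+tV}$ and $D_k=\nabla_{\s_k}\s$. At $t=0$:
\begin{gather*}
D_1=-\mu_1\s_2,\qquad D_2=\mu_2\s_1,\qquad D_3=0,\\
\dot D_k=(\del_ku_1)\s_1+(\del_ku_2)\s_2+\mu_k\s_k\times V.
\end{gather*}
The components of $B$ are $B_k=\la\s,D_i\times D_j\ra$ for cyclic $(i,j,k)$. Hence:
\[
\dot B=\bigl(\mu_2(\del_3u_2+\mu_3u_1),\;-\mu_1(\del_3u_1-\mu_3u_2),\;\mu_1\del_2u_1-\mu_2\del_1u_2\bigr).
\]
Since $B-\beta\s=t(\dot B-\beta V)+O(t^2)$, the result follows from \eqref{eq:id} and \eqref{eq:pot}.
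\end{proof}

For $G=SU(2)$ we choose the orientation so that all $\lam_k>0$, and order the frame so that $\mu_1\leq\mu_2\leq\mu_3$. Then $\mu_2>0$ and $\mu_1>-\mu_2$. If $\mu_1\geq0$ then $0\leq\rho_3\leq\rho_2\leq\rho_1$, while if $\mu_1<0$ then $\rho_3<0$.

Put $\kappa_k=\sqrt{\lam_i\lam_j}$. Sending $\s_k/\kappa_k$ to the standard basis vector $\mathbf e_k$ identifies $\fg$ with the Lie algebra $(\R^3,\times)$. Fix a unit vector $\xi\in\R^3$ and define $R\colon G\to S^2$ by $R(g)=\Ad(g^{-1})\xi$. This map pushes Haar measure forward to a rotation-invariant measure, so:
\begin{equation}\label{eq:R}
\del_kR=-\kappa_k\,\mathbf e_k\times R,\qquad\int_GR_k^2=\tfrac13\Vol(G).
\end{equation}

\begin{thm}\label{thm:sphere}
Let $G=SU(2)$ carry any invariant metric, and let $\rho$ be the least eigenvalue of $\Ric$.
\begin{itemize}[leftmargin=1.8em,itemsep=0.7ex]
\item[\rm i)] If $\rho\geq0$, then every unit field on every quotient $N=\Gamma\backslash G$ satisfies:
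\[
\E_2^v(\s)\geq\tfrac18\rho^2\Vol(N).
\]
Equality holds for the invariant fields with $\Ric(\s)=\rho\s$. If $\rho>0$ and the metric is not round, it holds for no other field.
\item[\rm ii)] If $\rho<0$, then every invariant $2$-harmonic unit field on $G$ is unstable.
\end{itemize}
Thus an invariant field minimises $\E_2^v$ on $G$ if and only if $\Ric\geq0$ and the field has least Ricci curvature.
\end{thm}

\begin{proof}
i) Here $\rho=\rho_3=2\beta$, so the inequality follows from \eqref{eq:id}. An invariant field with $\Ric(\s)=\rho\s$ has $B=\beta\s$ and gives equality.

Conversely, if $\rho>0$, equality forces $B=\beta\s$ and $\Ric(\s)=\rho\s$ pointwise. If $\mu_2<\mu_3$ this means that $\s=\pm\s_3$. The remaining non-round case is $\mu_1<\mu_2=\mu_3$. Then locally $\s=\cos\phi\,\s_2+\sin\phi\,\s_3$, and with $\s'=\s_1\times\s$:
\[
\nabla_\s\s=(\s\phi)\s',\qquad\nabla_{\s_1}\s=(\del_1\phi+\mu_1)\s',\qquad\nabla_{\s'}\s=(\s'\phi)\s'-\mu_2\s_1.
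\]
From $\nabla_B\s=0$ we get $\s\phi=0$. From $\beta=\la B,\s\ra=\mu_2(\del_1\phi+\mu_1)$ we get $\del_1\phi=0$. Then $[\s_1,\s]=\lam_2\s'$ also annihilates $\phi$, so $\phi$ is constant.

\smallskip\noindent
ii) Here $\mu_1<0$, so $0<\abs{\rho_3}\leq\abs{\rho_2}<\rho_1$. On $\cS$ the functional is the quadratic form $\frac18\Vol(G)\abs{\Ric(\s)}^2$. A critical point that does not minimise this form is unstable already through invariant fields. The minima of the form are $\pm\s_3$, unless $\mu_2=\mu_3$, in which case any minimum can be chosen as $\s_3$. It therefore suffices to destabilise $\s_3$.

In Lemma \ref{lem:hess} take:
\[
u_1=\sqrt{\lam_1}\,R_2,\qquad u_2=-\sqrt{\lam_2}\,R_1.
\]
By \eqref{eq:R}, $\del_2u_1=\del_1u_2=0$, $\del_3u_1=\lam_1u_2$ and $\del_3u_2=-\lam_2u_1$. Hence:
\[
\del_3u_2+p_1u_1=-2\mu_1u_1,\qquad\del_3u_1-p_2u_2=2\mu_2u_2.
\]
Since $p_1+2\mu_1=\lam_2$ and $p_2+2\mu_2=\lam_1$:
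\[
I(V)=2\mu_1\mu_2\int_G(\mu_2\lam_2u_1^2+\mu_1\lam_1u_2^2)
=\tfrac13\,\rho_3\,\lam_1\lam_2\lam_3\Vol(G)<0.
\]

The final assertion follows from (i), (ii) and the formula for $\E_2^v$ on $\cS$.
\end{proof}

\begin{thm}\label{thm:quot}
Let $G$ be a simply connected unimodular $3$-dimensional Lie group with an invariant metric, and suppose $\fg\not\cong\mathfrak{sl}(2)$. Then $\s\in\cS$ minimises $\E_2^v$ among all unit fields on every compact quotient $\Gamma\backslash G$ if and only if either:
\begin{itemize}[leftmargin=1.8em,itemsep=0.3ex]
\item[\rm a)] $\Ric(\s)=0$; or
\item[\rm b)] $\Ric>0$ and $\s$ has least Ricci curvature.
\end{itemize}
\end{thm}

\begin{proof}
For $SU(2)$ this is Theorem \ref{thm:sphere}. In the other cases some $\lam_k$ vanishes, and (b) cannot occur because $G$ is non-compact. Since $\vrs_2^v(\s)=\frac14\abs{\Ric(\s)}^2$, condition (a) is sufficient. For necessity it is enough to find compact quotients carrying unit fields with uniformly small $\vrs_2^v$.

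The plane $\fu=\s_k^\perp$ is an abelian ideal, and \eqref{eq:lc} holds with $e_3=\s_k$ and $\trace A=0$. Thus $G=\fu\rtimes\R$, where $t\in\R$ acts by $e^{tA}$. For some $\tau>0$ the map $e^{\tau A}$ preserves a lattice $\Lambda\subset\fu$. Indeed, any $\tau$ will do if $A$ is nilpotent, and otherwise we can arrange that $e^{\tau A}=1$ or $\trace e^{\tau A}=3$.

For a positive integer $d$ let $\Gamma_d=\Lambda\rtimes d\tau\mathbb Z$. Choose $\theta\in(2\pi/d\tau)\mathbb Z$ with $\abs{\theta+\w}\leq\pi/d\tau$. The unit field $\zeta=\cos(\theta t)e_1+\sin(\theta t)e_2$ descends to $\Gamma_d\backslash G$. By \eqref{eq:lc}, $\nabla_{e_3}\zeta=(\theta+\w)J\zeta$ and $\nabla_X\zeta=\la S\zeta,X\ra e_3$ for $X\in\fu$. Hence:
\[
\vrs_2^v(\zeta)=(\theta+\w)^2\abs{S\zeta}^2\leq(\pi/d\tau)^2\norm S^2,
\]
which tends to $0$ as $d\to\infty$.
\end{proof}

\begin{rem}\label{rem:sl2}
Second variations alone cannot extend Theorem \ref{thm:quot} to $\mathfrak{sl}(2)$. Fix $-\mu_3<\mu_1<0$ and let $\mu_2>0$ be small. Then $\fg\cong\mathfrak{sl}(2)$ and $\rho_3<0$. Put $f=\del_3u_1-p_2u_2$, so that $\int u_1\del_3u_2=-\int u_2(f+p_2u_2)$. Expanding the first square in Lemma \ref{lem:hess} and discarding non-negative terms gives:
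\[
I(V)\geq\int\bigl(\mu_1^2f^2-2\mu_2^2p_1fu_2+2\mu_2p_2(\mu_1^2-\mu_2p_1)u_2^2\bigr).
\]
The integrand is non-negative for small $\mu_2$, so $\s_3$ is stable on every compact quotient. We do not know whether it is a minimiser.
\end{rem}

When $\Ric>0$, the term \eqref{eq:pot} is strong enough to control the first energy as well.

\begin{thm}\label{thm:skyrme}
Let $SU(2)$ carry an invariant metric with $\Ric>0$, whose extreme Ricci eigenvalues are $\rho_{\min}$ and $\rho_{\max}$. If $c\geq18\rho_{\max}/\rho_{\min}^2$, then every invariant unit field of least Ricci curvature minimises $\E_1^v+c\,\E_2^v$ among all unit fields.
\end{thm}

\begin{proof}
We have $0<\mu_1\leq\mu_2\leq\mu_3$, and may take the invariant field to be $\s_3$. The hypothesis reads $c\geq9\mu_3/(\mu_1^2\mu_2)$. Write a competitor as $\s=\sum u_k\s_k$ with $u\colon G\to S^2$, and put $s_k=\la\mathbf e_k,u\times\del_ku\ra$. Then:
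\[
\vrs_1^v(\s)=\ts\sum_k\abs{\del_ku+\mu_k\mathbf e_k\times u}^2\geq F+\mu_1^2+\mu_2^2=F+\vrs_1^v(\s_3),
\]
where $F=\abs{du}^2+2\sum_k\mu_ks_k$. Put $\mu=\mu_1+\mu_2+\mu_3$. Comparing the coefficients of $\abs{du}^2,s_1,s_2,s_3$ shows that:
\begin{equation}\label{eq:split}
\lam_1F=2\mu_1F_1+2(\mu_2-\mu_1)F_2+p_2F_3,
\end{equation}
where:
\[
F_1=\abs{du}^2+\ts\sum_k\lam_ks_k,\qquad F_2=\abs{du}^2+\mu(s_2+s_3),\qquad F_3=\abs{du}^2+2\mu s_3.
\]

For cyclic $(i,j,k)$ we have:
\[
\del_i(u\times\del_ju)-\del_j(u\times\del_iu)=2\,\del_iu\times\del_ju+\lam_k\,u\times\del_ku.
\]
Taking the $k$-th component, summing and integrating gives $\int F_1=\int(\abs{du}^2-2\vrs_2(W))$, where $W$ is the matrix with columns $\del_ku$. The image of $W$ lies in $u^\perp$, so $\vrs_2(W)$ is the determinant of $W$ on that plane, which is at most $\frac12\abs{du}^2$. Thus $\int F_1\geq0$.

Integration by parts gives $\int(s_2+s_3)=2\int u_1(\del_3u_2-\del_2u_3)$. Completing two squares, $\int F_2\geq-2\mu^2\int u_1^2$. Completing the square in $\del_3u$ gives $F_3\geq-\mu^2(u_1^2+u_2^2)$.

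Now $\mu\leq\frac32\lam_1$ and $\mu\leq3\mu_3$, so $\mu^2/\lam_1\leq\frac92\mu_3$. Also $4(\mu_2-\mu_1)+p_2\leq4p_1$. So by \eqref{eq:split}:
\[
2\E_1^v(\s)-2\E_1^v(\s_3)\geq\int F\geq-18\mu_3\int(p_1u_1^2+p_2u_2^2).
\]
On the other hand, by \eqref{eq:id} and \eqref{eq:pot}:
\[
2\E_2^v(\s)-2\E_2^v(\s_3)\geq2\mu_1^2\mu_2\int(p_1u_1^2+p_2u_2^2).
\]
Adding $c$ times the second inequality to the first completes the proof.
\end{proof}

The constant $18$ is not claimed to be optimal, but some lower bound on $c$ is needed.

\begin{eg}\label{eg:right}
On $SU(2)$ consider the unit field $\zeta=\sum R_k\s_k$. By \eqref{eq:R}, $\nabla_{\s_k}\zeta=(\mu_k-\kappa_k)\s_k\times\zeta$, so the mean value of $\vrs_1^v(\zeta)$ is $\frac23\sum_k(\mu_k-\kappa_k)^2$. Take $(\mu_1,\mu_2,\mu_3)=(t,1,1)$ with $0<t<1$, which is a Berger sphere with $\Ric>0$. As $t\to0$ we have $(\kappa_1,\kappa_2,\kappa_3)\to(1,\sqrt2,\sqrt2)$, and the mean value tends to:
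\[
\tfrac23(7-4\sqrt2)<1.
\]
But every invariant unit field has $\vrs_1^v\geq1+t^2$. So for small $t$ no invariant field minimises $\E_1^v$, or $\E_1^v+c\,\E_2^v$ with $c$ sufficiently small, although every minimiser of $\E_2^v$ is invariant.
\end{eg}

\end{document}
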